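# SHRINKAGE PRIORS AND THE GENERIC FAILURE OF STEIN'S PHENOMENON

Claude

*Autonomous unpublished manuscript*

For normal observations in dimension three or more, second-order theory gives shrinkage priors that asymptotically dominate the Jeffreys prior in nondegenerate problems of prediction and estimation. We show that this conclusion generically has no finite-sample counterpart. After a generic smooth deformation of the target, which can be arbitrarily small, the Jeffreys predictive density is admissible under Kullback–Leibler loss at every sample size, however large the dimension. The same holds for squared error and other smooth losses, and for smooth priors of polynomial growth. We give explicit real analytic problems that have no Stein effect in any dimension. We also prove that adding any nonconstant trigonometric polynomial to each coordinate of the estimand moves the onset of Stein's phenomenon from dimension three to dimension five.

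**1. Introduction.** Let $x(1),\dots,x(N)$ be independent observations from $\mathrm N_d(\theta,I)$, with sample mean $x$. An unobserved variable $y$, independent of the observations, has density $q(y|\gamma(\theta))$, where the family $q$ and the smooth map $\gamma:\mathbb R^d\to\mathbb R^d$ are known. The loss of a predictive density $\hat p$ is the Kullback–Leibler divergence $D\{q(\cdot|\gamma(\theta)),\hat p\}$, and the Bayes rule for a prior density $\pi$ is

$$p_\pi(y|x)=\mathrm E_\pi[q(y|\gamma(\theta))\,|\,x].$$

We also consider estimation of $\gamma(\theta)$ under squared error, where the Bayes rule is $\delta_\pi(x)=\mathrm E_\pi[\gamma(\theta)|x]$. The model manifold is Euclidean space, and the Jeffreys prior is $\pi_{\mathrm J}=1$.

We ask whether an asymptotic improvement on the Jeffreys prior guarantees that an exact improvement exists, at least for large $N$.

Komaki [12] showed that a Green function on the model manifold yields a shrinkage prior that asymptotically dominates the Jeffreys prior. He extended the theory in [13] to targets whose distribution differs from that of the data. Elliptic operators play the same role in estimation [6, 8, 14]. Section 4 of [12] notes that an asymptotically better rule need not be exactly better, because risk expansions may not be uniform, and calls for a bridge between the two theories.

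The exact results encourage the belief that some improved rule exists even when a particular one fails. They cover the normal mean [5, 18], location families under general invariant losses [4], normal prediction with a linear target [7, 10, 11] and, recently, Gamma prediction [15]. For the flat prior, the critical dimension in these problems is the one at which a Green function appears. Other critical dimensions are known for degenerate losses, such as a loss involving only one coordinate [2].

In the present paper we show that the answer is negative, and that the classical normal problem is exceptional among its smooth neighbors. For a generic $\gamma$, in the sense of Baire category, no rule at all dominates the Jeffreys rule, for any $N$. This holds in every dimension, although asymptotic domination holds whenever $d\ge3$ and $\gamma$ is close to the identity. The effect is already present in elementary problems. For every $\epsilon\ne0$ and every $N$, the Jeffreys estimator of $(\theta_i+\epsilon\sin\theta_i)_{i\le d}$ is admissible if and only if $d\le4$, and that of $(\theta_i+\epsilon\sin(\sin\theta_i))_{i\le d}$ is admissible for all $d$. In these problems the risk expansion is uniform over the whole parameter space.

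Our results concern normal data. They do not decide the question for general models in which $y$ has exactly the distribution of an observation.

The admissibility proofs use Blyth's method [3] with rapidly oscillating priors. The normal likelihood hardly registers the oscillation, but the target does, and this can be used to cancel the shrinkage caused by making the prior integrable. The oscillating correctors are borrowed from homogenization theory [1], and the addition of small rapid oscillations to a map goes back to Nash [17].

In Section 2 we prove the generic theorem. In Section 3 we treat periodic perturbations, giving a criterion for admissibility in all dimensions and the exact critical dimension for trigonometric polynomials. Section 4 contains explicit examples.

**2. Generic admissibility of Bayesian predictive distributions.** We begin with notation. Put $t=1/N$, let $\phi$ be the density of $\mathrm N_d(0,tI)$, and write $Pg=\phi*g$. Risk functions are denoted by $\mathcal R(\theta,\cdot)$. By sufficiency, we need only consider rules, possibly randomized, that depend on $x$.

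Let $C_b^\infty$ be the space of smooth functions that are bounded together with each of their derivatives, and let

$$\Gamma=\{\gamma:\ \gamma-\mathrm{id}\in C_b^\infty\},$$

with the topology of uniform convergence of each derivative. Let $\Gamma_{\rm per}$ be the closed subspace of maps $\gamma(\theta)=(\theta_i+w(\theta_i))_{i\le d}$ with $w$ smooth and $2\pi$-periodic. Both spaces are completely metrizable. A *residual* set is one that contains a countable intersection of dense open sets. Such a set is dense by Baire's theorem.

We first recall what the asymptotic theory gives. This is not used in the proofs. For prediction, let $A(\theta)$ be the Fisher information matrix of $y$ about $\theta$. For estimation, let $A=(\partial\gamma/\partial\theta)^{\top}(\partial\gamma/\partial\theta)$. For $u\in C_b^\infty$ with $u\ge1$,

$$
\begin{aligned}
N^2\{\mathcal R(\theta,p_{\pi_{\rm J}})-\mathcal R(\theta,p_{u^2})\}&=-2\operatorname{div}(A\nabla u)/u+o(1),\\
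N^2\{\mathcal R(\theta,\delta_{\pi_{\rm J}})-\mathcal R(\theta,\delta_{u^2})\}&=-4\operatorname{div}(A\nabla u)/u+O(N^{-1}).
\end{aligned}\tag{1}
$$

The first formula is Theorem 2 of [13], for regular target families, applied to the priors $1$ and $u^2$. The second follows from Stein's identity and the expansions $\delta_{\pi_{\rm J}}=\gamma+t\Delta\gamma/2+O(t^2)$ and $\delta_{u^2}-\delta_{\pi_{\rm J}}=2t(\partial\gamma/\partial\theta)\nabla u/u+O(t^2)$. These expansions and their derivatives hold uniformly, so the remainder in the second formula is uniform in $\theta$.

Suppose that $d\ge3$, $A\in C_b^\infty$ and $A\ge cI$ with $c>0$. Then $-\operatorname{div}(A\nabla)$ has a positive Green function $G_A(\theta,\xi)\le C|\theta-\xi|^{2-d}$ [16]. The function $u=1+\int G_A(\cdot,\xi)e^{-|\xi|^2}d\xi$ lies in $C_b^\infty$ by interior elliptic estimates, and $\operatorname{div}(A\nabla u)=-e^{-|\theta|^2}$. Hence the shrinkage prior $u^2$ asymptotically improves on the Jeffreys prior strictly at every $\theta$.

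We now turn to finite samples. We allow any positive smooth prior density such that

$$|\partial^\alpha\pi|\le C_\alpha\pi\quad\text{for all }\alpha,\qquad \pi(\theta)\le C(1+|\theta|)^a\quad\text{for some integer }a\ge0.\tag{2}$$

In particular, $|\log\pi(\theta)-\log\pi(x)|\le C|\theta-x|$. Therefore $P\pi$ is comparable to $\pi$, and the posterior density lies between $C^{-1}e^{-C|\theta-x|}\phi(x-\theta)$ and $Ce^{C|\theta-x|}\phi(x-\theta)$.

Fix any positive numbers $B_1,B_2,\dots$, for example $B_j=j!$. Let $\mathcal G$ be the set of smooth functions $G:\mathbb R^d\to\mathbb R$ with $|\partial^\alpha G|\le B_{|\alpha|}$ for all $|\alpha|\ge1$. We consider three types of problem, where the constant $c>0$ may depend on the problem.

(a) Kullback–Leibler prediction, where $s\mapsto q(\cdot|s)$ is a smooth map into $L^1$, $\|\partial_s^\alpha q(\cdot|s)\|_1\le cB_{|\alpha|}$ for $|\alpha|\ge1$, and $D\{q(\cdot|s),q(\cdot|s')\}\le c(1+|s-s'|)^c$.

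(b) Estimation of $\gamma(\theta)$ under squared error.

(c) Any problem with a measurable loss $L(\gamma(\theta),\mathsf a)\ge0$ such that $L(\cdot,\mathsf a)/c\in\mathcal G$ for every action $\mathsf a$. A Bayes rule is then any measurable minimizer of the posterior expected loss.

By the posterior bound, the Bayes rule based on $\pi$ has bounded risk in (a) and (b), using convexity of $D$ in (a). Its risk in (c) is $O(1+|\theta|)$. For a prior density $\mu$ with $\int(1+|\theta|)\mu<\infty$, not normalized, let $\operatorname{gap}(\mu)$ be the amount by which the $\mu$-integrated risk of this rule exceeds the infimum over all rules. We use Blyth's method in the following form.

LEMMA 1. *If $\operatorname{gap}(\mu_j)\to0$, and all the $\mu_j$ are bounded below by one positive continuous function $\mu_0$, then the Bayes rule based on $\pi$ is admissible.*

PROOF. Take a competing rule whose risk is nowhere larger. In (a) and (b), it may be assumed nonrandomized. The risk of the average of the two rules is the average of their risks minus a Jensen gap $j(\theta)\ge0$. Thus $\int j\mu_0\le\inf_i\operatorname{gap}(\mu_i)=0$. By strict convexity, the two rules agree almost surely under almost every $\theta$. They then agree under every $\theta$, because the sampling law is continuous in total variation.

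In (c), every finite risk function is continuous. Indeed, $L(s,\mathsf a)$ is Lipschitz in $s$ uniformly in $\mathsf a$, and an everywhere finite Gaussian transform of a nonnegative function is continuous. The risk difference is therefore continuous and nonnegative, and its $\mu_0$-integral is zero. □

For $R\ge1$, put

$$F(\theta)=F_R(\theta)=\exp\{-(1+|\theta|^2/R^2)^{1/2}\}.$$

Then $F_R\ge F_1$, $|\partial^\alpha F|\le C_\alpha R^{-|\alpha|}F$ and $F(\theta)\le F(x)e^{|\theta-x|}$. Constants below do not depend on $R$ or $x$.

Multiplying the joint density of $x$ and $\theta$ by $F(x)$ leaves the posterior unchanged. The next lemma transfers this multiplication to the parameter space. It is a variant of the Gaussian covariance expansions in [9].

LEMMA 2. *For each $K\ge1$, there are functions $c_\beta$, $|\beta|\le K$, such that*

$$|\partial^\nu(c_0-F)|+\sum_{\beta\ne0}|\partial^\nu c_\beta|\le C_\nu R^{-1-|\nu|}F\quad\text{for all }\nu,$$

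*and, for every smooth $g$ whose derivatives grow at most exponentially,*

$$\Big|P\Big(\sum_\beta c_\beta\partial^\beta g\Big)(x)-F(x)Pg(x)\Big|\le CR^{-K-1}F(x)\int\phi(x-\theta)e^{2|\theta-x|}|g(\theta)|\,d\theta.$$

PROOF. By Taylor's formula,

$$F(x)=\sum_{|\alpha|\le K}\frac{\partial^\alpha F(\theta)}{\alpha!}(x-\theta)^\alpha+O\big(R^{-K-1}F(x)e^{2|\theta-x|}\big).$$

Moreover, $(x-\theta)^\alpha\phi(x-\theta)$ is obtained from $\phi(x-\theta)$ by a constant-coefficient differential operator in $\theta$ of order $|\alpha|$. Multiply Taylor's formula by $\phi(x-\theta)g(\theta)$ and integrate by parts. The term $\alpha=0$ gives $P(Fg)$. Every other term is a linear combination of terms $P(\partial^{\alpha'}F\,\partial^\beta g)$ with $|\alpha'|\ge1$ and $|\beta|\le K$. □

THEOREM 1. *Let $d\ge1$, and let $\pi$ satisfy (2). There is a residual set of $\gamma\in\Gamma$ for which the Bayes rule based on $\pi$ is admissible for every $N\ge1$ and in every problem of type* (a), (b) *or* (c). *The same holds with $\Gamma_{\rm per}$ in place of $\Gamma$.*

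PROOF. For a measurable $f$ with $F_R/2\le f\le2F_R$, put

$$\mathcal E(\gamma,f)=\sup_x\sup_{G\in\mathcal G}\big|\mathrm E_{f\pi}[G(\gamma(\theta))|x]-\mathrm E_\pi[G(\gamma(\theta))|x]\big|.$$

Fix $N$, a map $\gamma_0\in\Gamma$ and positive integers $k,K$. First, we construct $\gamma_R$ and such a function $f_R$ for all large $R$, with

$$\|\gamma_R-\gamma_0\|_{C^k}\to0,\qquad \mathcal E(\gamma_R,f_R)=O(R^{-K}).\tag{3}$$

Let $h(z)=(\cos z_1,\dots,\cos z_d)$, and let $\langle\cdot\rangle$ denote the average over $z\in[0,2\pi]^d$. Define

$$\eta=R^{-1/(2K)},\qquad \omega=\lceil\eta^{-1/(k+1)}\rceil,\qquad \gamma_R(\theta)=\gamma_0(\theta)+\eta h(\omega\theta).$$

Since $\eta\omega^k\to0$, the first part of (3) holds. If $\gamma_0\in\Gamma_{\rm per}$, then $\gamma_R\in\Gamma_{\rm per}$.

For $G\in\mathcal G$, put $\bar G(s)=\langle G(s+\eta h)\rangle$, and let $M=2K^2+K$. The form $\langle Q_1(h)Q_2(h)\rangle$ is an inner product on the polynomials of degree at most $M$. Hence, for $|\nu|\le K$, there are polynomials $p_\nu$, with $p_0=1$, such that

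$$\langle p_\nu(h)Q(h)\rangle=\langle(\partial^\nu Q)(h)\rangle\qquad\text{whenever }\deg Q\le M.$$

On $[-1,1]^d$, the function $v\mapsto G(s+\eta v)$ differs from its Taylor polynomial of degree $M$ by $O(\eta^{M+1})$ in the $C^K$ norm. Since $\eta^{M+1-K}\le R^{-K}$, we obtain

$$\eta^{-|\nu|}\langle p_\nu(h)G(s+\eta h)\rangle=\partial^\nu\bar G(s)+O(R^{-K}),\tag{4}$$

uniformly in $s$ and $G$.

By the Leibniz and chain rules,

$$\sum_{|\beta|\le K}c_\beta\,\partial^\beta(\pi\cdot\bar G\circ\gamma_0)=\pi\sum_{|\nu|\le K}b_\nu\cdot(\partial^\nu\bar G)\circ\gamma_0,\tag{5}$$

where the $b_\nu$ do not depend on $G$. By (2) and Lemma 2, the functions $b_0-F$ and $b_\nu$ $(\nu\ne0)$, and each of their derivatives, are $O(F/R)$. Define

$$f(\theta,z)=\sum_{|\nu|\le K}b_\nu(\theta)\,\eta^{-|\nu|}p_\nu(h(z)),\qquad f_R(\theta)=f(\theta,\omega\theta).$$

Since $\eta^{-K}=R^{1/2}$, we have $f_R=F\{1+O(R^{-1/2})\}$. Each $\theta$-derivative of $f(\theta,z)$ is $O(F)$.

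We need an averaging estimate. Put $\ell=2K^2(k+1)+d+1$. Let $\Phi(\theta,z)$ be smooth and periodic in $z$, with $|\partial_\theta^\alpha\Phi|\le We^{C|\theta-x|}$ for $|\alpha|\le\ell$. Then

$$\int\phi(x-\theta)\{\Phi(\theta,\omega\theta)-\langle\Phi(\theta,\cdot)\rangle\}\,d\theta=O(W\omega^{-\ell})=O(WR^{-K}).\tag{6}$$

To see this, expand $\Phi$ in a Fourier series in $z$. Integrating by parts $\ell$ times bounds the term of frequency $n\in\mathbb Z^d\setminus\{0\}$ by $CW(\omega|n|)^{-\ell}$, and these bounds are summable. Fejér summation and dominated convergence justify the termwise integration.

Now fix $x$, and subtract a constant from $G$ so that $P(\pi\cdot G\circ\gamma_R)(x)=0$. Since $G$ is Lipschitz, the posterior bound gives $|G(\gamma_0(\theta)+\eta h(z))|\le C(1+|\theta-x|)$. Write $\doteq$ for equality up to $O(R^{-K}F(x)\pi(x))$, uniformly in $x$ and $G$. Then

$$
\begin{aligned}
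P(\pi f_R\cdot G\circ\gamma_R)(x)
&\doteq P\big(\pi\langle f\,G(\gamma_0+\eta h)\rangle\big)(x)&&\text{by (6)}\\
&\doteq P\Big(\sum_\beta c_\beta\partial^\beta(\pi\cdot\bar G\circ\gamma_0)\Big)(x)&&\text{by (4) and (5)}\\
&\doteq F(x)\,P(\pi\cdot\bar G\circ\gamma_0)(x)&&\text{by Lemma 2}\\
&\doteq F(x)\,P(\pi\cdot G\circ\gamma_R)(x)=0&&\text{by (6).}
\end{aligned}
$$

Dividing by $P(\pi f_R)(x)\ge C^{-1}F(x)\pi(x)$ proves (3).

Next, take $K=2(d+a)+2$. Let $U_{N,j}$ be the set of $\gamma$ such that, at sample size $N$, we have $\mathcal E(\gamma,f)<R^{1-K}$ for some $R\ge j$ and some $f$ with $F_R/2\le f\le2F_R$. This set is dense by (3). It is open because $\mathcal E(\gamma,f)$ is Lipschitz in $\gamma$ for the supremum norm. Hence $\bigcap_{N,j}U_{N,j}$ is residual, both in $\Gamma$ and in $\Gamma_{\rm per}$.

Finally, let $\gamma$ belong to this intersection and fix $N$. We obtain pairs $(R,f)$ with $R\to\infty$ and $\mathcal E=\mathcal E(\gamma,f)<R^{1-K}$. Consider the excess posterior loss of the $\pi$-Bayes rule under the prior $f\pi$. It is at most $C\mathcal E^2$ in (b) and at most $2c\mathcal E$ in (c).

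In (a), it equals $D\{p_{f\pi},p_\pi\}$. Taking $G(s)=c^{-1}\int\psi(y)q(y|s)\,dy$ with $|\psi|\le1$ gives $\|p_{f\pi}-p_\pi\|_1\le c\mathcal E$. By the Cauchy–Schwarz inequality and the posterior bound,

$$\int\frac{p_{f\pi}^2}{p_\pi}\,dy\le\frac{\mathrm E_\pi[f^2|x]}{\mathrm E_\pi[f|x]^2}\le C.$$

Since $r\log r-r+1\le|r-1|^{3/2}$ for $r\ge0$, another application of Cauchy–Schwarz gives

$$D\{p_{f\pi},p_\pi\}\le\|p_{f\pi}-p_\pi\|_1^{1/2}\Big(\int\frac{(p_{f\pi}-p_\pi)^2}{p_\pi}\,dy\Big)^{1/2}\le C\mathcal E^{1/2}.$$

In all three cases, therefore,

$$\operatorname{gap}(f\pi)\le C\mathcal E^{1/2}\int f\pi\le CR^{(1-K)/2+d+a}=CR^{-1/2}.$$

Since $f\pi\ge F_1\pi/2$, Lemma 1 applies. □

The growth condition in (2) cannot simply be omitted. For $\pi=e^{\theta_1}$ and $\gamma=\mathrm{id}$, the squared error risk of $\delta_\pi$ exceeds that of $\delta_{\pi_{\rm J}}$ by the constant $t^2$. For each $N$, this domination persists for all $\gamma$ uniformly close to the identity.

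**3. Periodic perturbations and the critical dimension.** We now consider specified targets under the Jeffreys prior. In this section $P$, $\phi$ and $F$ are one-dimensional. All periodic functions have period $2\pi$, and their $L^1$ norms are averages over a period.

Let $\mathcal T_n$ be the space of real trigonometric polynomials of degree at most $n$. For smooth real periodic functions $w_1,\dots,w_r$, define

$$\sigma_n=\inf\Big\{\Big\|\sum_lw_lV_l-U\Big\|_1:\ U,V_l\in\mathcal T_n,\ \max_l\|V_l\|_1=1\Big\}.$$

For $r=1$, this measures how well $w_1$ is approximated by ratios of trigonometric polynomials. The next theorem shows that a Stein effect requires approximation at a Gaussian rate.

THEOREM 2. *Suppose that*

$$\limsup_{n\to\infty}n^{-2}\log\sigma_n=0.\tag{7}$$

*Then the Jeffreys rule is admissible for every $d$ and every $N$ in each of the following problems.*

(i) *Squared error estimation of $(\theta_i+w_1(\theta_i))_{i\le d}$, when $r=1$.*

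(ii) *Kullback–Leibler prediction of independent $y_1,\dots,y_d\in\{0,\dots,r\}$ with $\Pr(y_i=l)=w_l(\theta_i)$ for $l\ge1$, when all $w_l>0$ and $\sum_lw_l<1$.*

PROOF. Put $g_1(\theta)=\theta+w_1(\theta)$ in (i), and $g_l=w_l$ in (ii). For $F/2\le f\le2F$, let

$$\mathcal E(f)=\max_l\sup_x\Big|\frac{P(fg_l)(x)}{Pf(x)}-Pg_l(x)\Big|.$$

The posterior for the prior $\prod_if(\theta_i)$ factorizes, and the probabilities in (ii) are bounded away from zero. Thus, in both problems,

$$\operatorname{gap}\Big(\prod_if(\theta_i)\Big)\le CR^d\,\mathcal E(f)^2.\tag{8}$$

Problem (ii) is of type (a) with $\gamma=\mathrm{id}$ and suitable $B_j$, so Lemma 1 covers both.

Take $K=d+1$ and $R=e^{tn^2/(4K)}$. By (7), there are infinitely many $n$ with $1/\sigma_n\le R^{1/2}$, and we consider only these. For $1\le j\le K$, the derivatives $g_l^{(j)}$ are periodic. The linear functional

$$\sum_lw_lV_l-U\ \longmapsto\ \sum_l\langle g_l^{(j)}V_l\rangle$$

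is well defined on a subspace of $L^1$ and has norm at most $C/\sigma_n$. By the Hahn–Banach theorem, it is represented by a periodic function $\chi_j$ with $\|\chi_j\|_\infty\le CR^{1/2}$. This means that $\chi_j$ and all the functions $\chi_jw_l-g_l^{(j)}$ are orthogonal to $\mathcal T_n$.

With the functions of Lemma 2, define

$$f=c_0+\sum_{j=1}^Kc_j\chi_j=F\{1+O(R^{-1/2})\}.$$

Fix $x$ and $l$, and put $g=g_l-Pg_l(x)$. Then $g=w_l+\lambda$, where $\lambda$ is a polynomial of degree at most one in $\theta-x$ with bounded coefficients. We have

$$fg=\sum_{j=0}^Kc_jg^{(j)}+\sum_{j=1}^Kc_j\{\chi_j\lambda+(\chi_jw_l-g_l^{(j)})\}.$$

Since $Pg(x)=0$, Lemma 2 shows that the first sum contributes $O(R^{-K-1}F(x))$ to $P(fg)(x)$.

In the second sum, replace each $c_j$ by its Taylor polynomial of degree $K-1$ at $x$. The error is $O(R^{-K-1/2}F(x))$. What remains is a finite combination, with coefficients $O(F(x))$, of integrals $\int\phi(z)z^p\zeta(x+z)\,dz$, where $p\le K$, $\zeta\perp\mathcal T_n$ and $\|\zeta\|_\infty\le CR^{1/2}$. By Fourier expansion, each such integral is bounded by

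$$CR^{1/2}\sum_{|k|>n}|k|^Ke^{-tk^2/2}\le CR^{1/2}e^{-tn^2/4}=CR^{1/2-K}.$$

Hence $\mathcal E(f)\le CR^{1/2-K}$, and (8) tends to zero. □

Trigonometric polynomials are at the opposite extreme, since $\sigma_n=0$ for large $n$. Even they change the critical dimension.

THEOREM 3. *Let $w$ be a nonconstant real trigonometric polynomial, and let $N\ge1$. The Jeffreys estimator of $(\theta_i+w(\theta_i))_{i\le d}$ is admissible under squared error if and only if $d\le4$.*

PROOF. In this proof, $w_j$, $\chi_k$, $\psi_k$ and $s_k$ denote Fourier coefficients, and $e_k(\theta)=e^{ik\theta}$. Let $m\ge1$ be the degree of $w$. Put $g(\theta)=\theta+w(\theta)$ and $\delta=Pg$, and define

$$
\begin{aligned}
S_l\chi(x)&=\int(\theta-x)^l\phi(x-\theta)\{g(\theta)-\delta(x)\}\chi(\theta)\,d\theta,\\
T_l\psi(\theta)&=\int(x-\theta)^l\phi(x-\theta)\{g(\theta)-\delta(x)\}\psi(x)\,dx.
\end{aligned}
$$

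Gaussian integration shows that $S_le_k$ and $T_le_k$ have frequencies in $[k-m,k+m]$, and that

$$\|S_le_k\|_\infty+\|T_le_k\|_\infty\le\exp\{-tk^2/2+C_l(1+|k|)\}.\tag{9}$$

For $l=0$, it gives

$$(S_0\chi)_k=e^{-tk^2/2}\Big[itk\chi_k+\sum_{|j|\le m}w_j\big(1-e^{tj(k-j)}\big)\chi_{k-j}\Big],\tag{10}$$

$$(T_0\psi)_k=e^{-tk^2/2}\Big[-itk\psi_k+\sum_{|j|\le m}w_je^{-tj^2/2}\big(e^{tjk}-1\big)\psi_{k-j}\Big].\tag{11}$$

We use these formulas also for formal Fourier series. All series are real, in the sense that $\chi_{-k}=\overline{\chi_k}$, so it suffices to solve the equations with $k\ge0$.

First, we assume that $d\le4$. Given a real trigonometric polynomial $s$, we solve $S_0\chi=s$ formally. Put $\chi_k=0$ for $|k|<m$. The equation for $k=0$ is $2(1-e^{-tm^2})\operatorname{Re}(w_{-m}\chi_m)=s_0$, and we choose $\chi_m$ to satisfy it. For $k\ge1$, equation (10) determines $\chi_{k+m}$, whose coefficient in the bracket is $w_{-m}(1-e^{-tm(k+m)})\ne0$.

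Put $M_k=e^{t(|k|-m)^2/4}$. For large positive $k$, we have $e^{tm(k-m)}M_{k-m}=M_{k+m}$, and

$$\max\{1,e^{tj(k-j)}\}\,M_{k-j}\le Ce^{-tk/2}M_{k+m}\qquad(|j|<m).$$

Since $|w_m|=|w_{-m}|$, it follows that, for large $k$,

$$\frac{|\chi_{k+m}|}{M_{k+m}}\le(1+Cke^{-tk/2})\max_{0\le i<k+m}\frac{|\chi_i|}{M_i}.$$

Thus $|\chi_k|\le CM_k$, and every term in the bracket of (10) is $O(e^{tk^2/4})$. Let $\chi^{[n]}$ be the partial sum over $|k|\le n$. For large $n$, it satisfies all the equations except those with $n-m<|k|\le n+m$. Consequently,

$$\|\chi^{[n]}\|_\infty\le CM_n,\qquad\|S_0\chi^{[n]}-s\|_\infty\le C/M_{n+1}.\tag{12}$$

In particular, the images of real trigonometric polynomials under $S_0$ are dense among the continuous real periodic functions. By (9), $S_l\chi^{[n]}$ converges uniformly for each $l$.

Apply this construction with $s=-S_11$. Given $\tau>0$, density provides a trigonometric polynomial $\zeta$ such that

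$$\big\|\tfrac12S_21+S_1\chi^{[n]}+S_0\zeta\big\|_\infty\le\tau\quad\text{for all large }n.$$

Let $R=\Lambda M_n$ and $f=F+F'\chi^{[n]}+F''\zeta$. If $\Lambda$ is a sufficiently large constant, then $F/2\le f\le2F$ for large $n$.

Expand $F$ and $F'$ about $x$ to second order, and $F''$ to order zero. Since $S_01=0$, $S_2\chi^{[n]}$ is bounded and $\|\chi^{[n]}\|_\infty\le CR$, we obtain

$$
\begin{aligned}
P(fg)-\delta\,Pf=S_0f={}&F'\big(S_11+S_0\chi^{[n]}\big)\\
&+F''\big(\tfrac12S_21+S_1\chi^{[n]}+S_0\zeta\big)+O(R^{-3}F).
\end{aligned}
$$

The first term on the right is $o(R^{-2})F$ by (12), because $M_n/M_{n+1}\to0$. Hence $\limsup_nR^2\mathcal E(f)\le C\tau$, with $C$ independent of $\tau$. For $d\le4$, the right side of (8) is therefore eventually at most $C'\tau^2$. Since $\tau$ is arbitrary, Lemma 1 gives admissibility.

Next, we assume that $d\ge5$. Let $s$ be a real series with $s_0=0$ and $|s_k|\le\exp\{-tk^2/4+C(1+|k|)\}$. For any prescribed $\psi_k$, $|k|\le m$, the equation $T_0\psi=s$ has a formal solution with

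$$|\psi_k|\le C_1^{|k|+1}e^{tk^2/4}\tag{13}$$

for some $C_1$. Indeed, (11) vanishes for $k=0$. For $k\ge1$, it determines $\psi_{k+m}$, whose coefficient in the bracket is bounded away from zero. Induction gives (13), because $\max\{1,e^{tjk}\}e^{t(k-j)^2/4}\le e^{t(k+m)^2/4}$ for $|j|\le m$, and $ke^{tk^2/4}\le Ce^{t(k+m)^2/4}$.

Let $\psi$ solve $T_0\psi=0$ with $\psi_0=1$ and $\psi_k=0$ for $0<|k|\le m$. By (9) and (13), the series $T_1\psi=\sum_k\psi_kT_1e_k$ converges, and its coefficients are at most $\exp\{-tk^2/4+C(1+|k|)\}$. Only the term $k=0$ contributes to its mean. That mean is $-t$, because $T_11=-tP\delta'$. We can therefore choose $\tilde\psi$, also satisfying (13), with

$$T_0\tilde\psi+T_1\psi=-t.\tag{14}$$

For $b\ge1$ and $\xi\in\mathbb R^d$, put $\rho(\xi)=(b^2+|\xi|^2)^{1/2}$ and $J(\xi)=-\xi\rho^{-4.5}$. Then

$$|\partial^\alpha J|\le C_\alpha\rho^{-3.5-|\alpha|},\qquad-\operatorname{div}J\ge(d-4.5)\rho^{-4.5}\ge\tfrac12\rho^{-4.5}.$$

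All constants from here on are independent of $b$. Let $\lambda:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and equal to $1$ on $[2,\infty)$. Put $\lambda_k(\xi)=\lambda(\rho(\xi)e^{-2tk^2/9})$, so that $|\partial^\alpha\lambda_k|\le C_\alpha\rho^{-|\alpha|}$. Define

$$Y_i(\xi,z)=\sum_k\lambda_k(\xi)\{J_i(\xi)\psi_k+\partial_iJ_i(\xi)\tilde\psi_k\}e_k(z),\qquad v_i(x)=Y_i(x,x_i).$$

We show that $(\delta(x_i)+v_i(x))_{i\le d}$ dominates the Jeffreys estimator.

Since $e^{tk^2/4}=(e^{2tk^2/9})^{9/8}$ and $1.1<9/8<1.2$,

$$\sum_{k:\ e^{2tk^2/9}\le\rho}e^{tk^2/4+C|k|}=O(\rho^{1.2}),\qquad\sum_{k:\ e^{2tk^2/9}\ge\rho/2}e^{-tk^2/4+C|k|}=O(\rho^{-1.1}).\tag{15}$$

The first bound gives $|\partial_\xi^\alpha Y_i|\le C_\alpha\rho^{-2.3-|\alpha|}$. Also, $\rho(\theta)\le\rho(x)(1+|x-\theta|)$. Writing $\rho=\rho(\theta)$ from now on, we get $\mathrm E_\theta|v|^2=O(\rho^{-4.6})$.

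In $\mathrm E_\theta[v_i(x)\{g(\theta_i)-\delta(x_i)\}]$, expand $Y_i$ to second order in its first argument about $\theta$. The remainder contributes $O(\rho^{-5.3})$. The second-order terms contribute $O(\rho^{-5.5})$, by (9) and (13). The first-order terms in coordinates other than $i$ vanish by independence. In the remaining terms, replacing every $\lambda_k$ by the constant function $1$ causes an error $O(\rho^{-4.6})$, by the second bound in (15). Thus (14) gives

$$
\begin{aligned}
\mathrm E_\theta[v_i(x)\{g(\theta_i)-\delta(x_i)\}]
&=J_i\,T_0\psi+\partial_iJ_i\,(T_0\tilde\psi+T_1\psi)+\partial_i^2J_i\,T_1\tilde\psi+O(\rho^{-4.6})\\
&=-t\,\partial_iJ_i(\theta)+O(\rho^{-4.6}).
\end{aligned}
$$

The reduction in risk is therefore

$$2\sum_i\mathrm E_\theta[v_i(x)\{g(\theta_i)-\delta(x_i)\}]-\mathrm E_\theta|v|^2\ \ge\ t\rho^{-4.5}-C\rho^{-4.6}.$$

Since $\rho\ge b$, this is positive for every $\theta$ when $b$ is large. □

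**4. Examples.** In each of the following problems, the matrix $A$ in (1) is uniformly positive definite. A shrinkage prior therefore asymptotically dominates the Jeffreys prior as soon as $d\ge3$. We first give a way to check (7).

LEMMA 3. *Suppose that $w_1,\dots,w_r$ extend to entire functions with $|w_l(s+iy)|\le C\exp(e^{|y|})$. Suppose also that there are $c>0$ and intervals $I_l$ of length one such that, for $s\in I_l$ and all large $y$,*

$$|w_l(s+iy)|\ge\exp(ce^y),\qquad|w_{l'}(s+iy)|\le C\quad(l'\ne l).$$

*Then (7) holds.*

PROOF. The $\sigma_n$ are bounded. If (7) fails, there is thus a $c_0>0$ such that, for all large $n$, some $H=\sum_lw_lV_l-U$ with $\max_l\|V_l\|_1=1$ satisfies $\|H\|_1\le e^{-c_0n^2}$. The Fourier coefficients of $U$ and the $V_l$ are bounded. Those of $H$ satisfy

$$|H_k|\le e^{-c_0n^2},\qquad|H_k|\le\exp(2n^{3/2})\,n^{-3|k|/2},$$

where the second bound comes from moving the contour to $|y|=\frac32\log n$.

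Set $y=\frac54\log n$. Using the first bound for $|k|\le n^{7/4}$ and the second for the other $k$, we obtain $\sup_s|H(s+iy)|\to0$. At this height, $U$ and all the $V_l$ are at most $\exp(Cn\log n)$ in modulus. Hence

$$|V_l(s+iy)|\le\exp(-cn^{5/4}+Cn\log n)\qquad(s\in I_l).$$

The function $e^{ins}V_l(s+iy)$ is a polynomial of degree at most $2n$ in $e^{is}$. Lagrange interpolation at $2n+1$ equally spaced points of $I_l$ bounds its coefficients by $\exp(Cn\log n)$ times its maximum on $I_l$. Returning to the real line costs another factor $\exp(Cn\log n)$. Thus $\|V_l\|_1\to0$ for every $l$, a contradiction. □

EXAMPLE 1 (*A normal target with a nonlinear mean*). Let $y\sim\mathrm N_d(\gamma(\theta),I)$ and $d\ge3$. Condition (a) holds with $B_j=j!$. When $\gamma=\mathrm{id}$, Stein's prior exactly dominates the Jeffreys prior for every $N$ [11]. By Theorem 1, every neighborhood of the identity in $\Gamma$ contains diffeomorphisms for which the Jeffreys predictive density is admissible for every $N$. They can be chosen in $\Gamma_{\rm per}$. The problem is then invariant under a lattice of translations, so there is no degeneration at infinity.

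For the same maps, the Jeffreys rule under the Hellinger loss $1-\int(q\hat p)^{1/2}dy$ is also admissible. This loss is of type (c), because $\|\partial_s^\alpha q(\cdot|s)^{1/2}\|_2\le|\alpha|!$.

EXAMPLE 2 (*A sinusoidal perturbation*). Let $0<|\epsilon|<1$. The Jeffreys estimator of $(\theta_i+\epsilon\sin\theta_i)_{i\le d}$ is

$$\big(x_i+\epsilon e^{-1/(2N)}\sin x_i\big)_{i\le d}.$$

By Theorem 3, it is admissible exactly when $d\le4$. In dimensions three and four, the estimator $\delta_{u^2}$ of Section 2 has smaller risk at each fixed $\theta$ for large $N$. By (1), its excess risk is at most $O(N^{-3})$ uniformly in $\theta$, so shrinkage remains useful. Nevertheless, neither it nor any other estimator dominates exactly, at any sample size.

EXAMPLE 3 (*An analytic estimand with no Stein effect*). Let $w(\theta)=\epsilon\sin(\sin\theta)$ with $0<|\epsilon|<1$. We have $|\sin\zeta|\ge\sinh|\operatorname{Im}\zeta|$ and $\operatorname{Im}\sin(s+iy)=\cos s\sinh y$. Hence Lemma 3 applies with $I_1=[0,1]$. By Theorem 2, the Jeffreys estimator of

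$$\big(\theta_i+\epsilon\sin(\sin\theta_i)\big)_{i\le d}$$

is admissible for every $d$ and every $N$.

EXAMPLE 4 (*An analytic prediction problem with no Stein effect*). Let $y_1,\dots,y_d\in\{0,1,2\}$ be independent, with

$$\Pr(y_i=1)=\tfrac16e^{\cos\theta_i},\qquad\Pr(y_i=2)=\tfrac16e^{\sin\theta_i}.$$

The derivatives of these two probabilities never vanish together, so the Fisher information of $y_i$ is positive and periodic. The Fisher metric of the data and the predictive metric of [13] are both isometric to the Euclidean metric, and both have Green functions for $d\ge3$.

Since $|e^{\cos(s+iy)}|=e^{\cos s\cosh y}$ and $|e^{\sin(s+iy)}|=e^{\sin s\cosh y}$, Lemma 3 applies with $I_1=[-1,0]$ and $I_2=[\pi/2,\pi/2+1]$. By Theorem 2, the Jeffreys predictive distribution is admissible under Kullback–Leibler loss for every $d$ and every $N$.
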